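\documentclass{amsproc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Non-vanishing at Special Points]{Non-vanishing of $\GL_4\times\GL_2$ $L$-functions at Special Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a Hecke--Maass cusp form $\phi$ for $\SL_4(\BZ)$, and let $u_j$ run through the Hecke--Maass cusp forms for $\SL_2(\BZ)$, with Laplace eigenvalues $1/4+t_j^2$. We prove that $L(1/2+it_j,\phi\times u_j)\neq0$ for infinitely many $j$, and that $\gg T^{1/4-\ve}$ forms with $t_j\leqslant T$ give a non-zero value at one of the points $1/2\pm it_j$. No asymptotic formula is known for the usual first or second moment of this family. We show instead that, once the special values are rotated onto the real axis, they satisfy a summation formula whose leading dual terms are special values again.
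\end{abstract}

\maketitle

\section{Introduction}

Let $u_1,u_2,\dots$ be the $L^2$-normalized Hecke--Maass cusp forms for $\SL_2(\BZ)$,
\[
u_j(x+iy)=\sqrt y\sum_{n\neq0}\rho_j(n)K_{it_j}(2\pi|n|y)e(nx),\qquad t_j>0 .
\]
Write $\lambda_j(n)$ for the Hecke eigenvalues and $\epsilon_j=\pm1$ for the parity of $u_j$, and put
\[
s_j=\frac12+it_j,\qquad \omega_j=\frac{|\rho_j(1)|^2}{\cosh\pi t_j}.
\]

If $\phi$ is a fixed cusp form for $\GL_d$, the conductor of $L(s,\phi\times u_j)$ drops from $t_j^{2d}$ at the central point to $t_j^d$ at the special point $s_j$. The original question about these special values is whether they vanish. For $\phi$ holomorphic of weight $4$, Phillips and Sarnak \cite{PS} showed that a non-zero value forces the Maass form to dissolve under deformation. For $d=2$, infinitely many non-zero values were found by Deshouillers and Iwaniec \cite{DI}, and a positive proportion by Luo \cite{Luo2}; see also \cite{Luo1,Qi1}.

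In higher degree, work has concentrated on upper bounds. The estimate
\begin{equation}\label{eq:ML}
\sum_{t_j\leqslant T}|L(s_j,\phi\times u_j)|^2\ll T^{2+\ve}
\end{equation}
is due to Young \cite{You} for $d=3$ and to Chandee and Li \cite{CL} for $d=4$. Qi \cite{Qi2} localized the case $d=3$ to intervals of length $\sqrt T$, and L.~Li \cite{Li} has given a bound for every $d$. For $d=4$ there is no room to spare, as \eqref{eq:ML} already implies the convexity bound. To our knowledge, it has not been known whether a cusp form on $\GL_4$ must have even one non-zero special value.

We settle this question for Hecke--Maass forms of level one. Let $\Lambda(s,\phi\times u_j)=\gamma(s,\phi\times u_j)L(s,\phi\times u_j)$ be the completed $L$-function. In analogy with Hardy's function, set
\[
Z_j=Z_j(\phi)=\frac{\Lambda(s_j,\phi\times u_j)}{|\gamma(s_j,\phi\times u_j)|}.
\]
For $d=4$ this is a real number, of absolute value $|L(s_j,\phi\times u_j)|$.

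\begin{thm}\label{thm:main}
Let $\phi$ be any Hecke--Maass cusp form for $\SL_4(\BZ)$.

{\rm(i)} There is a constant $C=C(\phi)$ such that, for all large $T$, the numbers $Z_j$ with $u_j$ odd and $T\leqslant t_j\leqslant CT$ take both positive and negative values. In particular,
\[
L(s_j,\phi\times u_j)\neq0\quad\text{for infinitely many $j$.}
\]

{\rm(ii)} Let $N(T)$ be the number of odd $u_j$ with $t_j\leqslant T$ for which $L(s_j,\phi\times u_j)$ and $L(\overline{s}_j,\phi\times u_j)$ are not both zero. Then, for all large $T$,
\[
N(T)\gg_{\phi,\ve}T^{1/4-\ve}.
\]
\end{thm}

If $\phi$ is self-dual, the two values in (ii) are complex conjugates. This applies to $L(s_j,\mathrm{Sym}^3f\times u_j)$ and to the triple product $L(s_j,f\times f'\times u_j)$, for any two distinct Hecke--Maass cusp forms $f,f'$ for $\SL_2(\BZ)$, by \cite{KS,Ram}.

Theorem \ref{thm:main} rests on a summation formula for the $Z_j$. We state its leading term here; the full version is Proposition \ref{prop:sum}. Let $\cT$ be the set of the numbers $\pm t_j$, without multiplicity. For $t\in\cT$ define
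\begin{equation}\label{eq:a0}
a_0(t;\phi)=-\frac{\kappa_\phi\,(2\pi^2)^{2it}}{\sinh(\pi t)\Gamma(1+2it)}\sum_{\substack{u_j\text{ odd}\\ t_j=|t|}}\omega_jL(1/2-it,\phi\times u_j),
\end{equation}
where $\kappa_\phi$ is the constant of modulus one in \eqref{eq:theta}. With $\tphi$ the dual form, put
\[
b(t)=a_0(t;\phi)+a_0(t;\tphi).
\]

\begin{thm}\label{thm:moment}
Let $w\in C_c^\infty(0,\infty)$ have Mellin transform $\tw$. Then
\begin{equation}\label{eq:moment}
\sum_{u_j\,\mathrm{odd}}\omega_jZ_j\,w(t_j/T)=\sum_{t\in\cT}b(t)\,\tw(1-2it)\,T^{1-2it}+O_{\phi,w}(1),
\end{equation}
the series being absolutely convergent. Moreover, $b$ is not identically zero.
\end{thm}

\begin{remark}
The left side of \eqref{eq:moment} has about $T^2$ terms, and \eqref{eq:ML} bounds it by $T^{2+\ve}$. Theorem \ref{thm:moment} shows that there is square-root cancellation, and in general no more.
\end{remark}

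An outline of the whole argument is given in \S\ref{sec:sketch}.

\subsection{Comparison with Earlier Approaches}

The usual route to non-vanishing is the first moment of $L(s_j,\phi\times u_j)$. For $d=4$, the very first term of the dual sum in the approximate functional equation leads to
\[
\sum_{t_j\asymp T}\omega_j(t_j/\pi e)^{-8it_j}.
\]
The Kuznetsov formula and Weil's bound give only $T^{5/2+\ve}$ for this, which is worse than trivial. The sum resembles $\sum X^{it_j}$ with $X=T^8$, and the Luo--Sarnak bound \cite{LS} is likewise non-trivial only for $X<T^6$. In $Z_j$ the oscillating factor is shared equally by the two halves of the approximate functional equation. Our starting point is that the Bessel transform of its square root $(t/\pi e)^{4it}$ oscillates like $e(-c)$ in the modulus $c$, and so does not oscillate at all on the integers.

The closest non-vanishing theorems are those of Blomer, Li and Miller \cite{BLM}, for the central values $L(1/2,\phi\times u_j)$ with $\phi$ self-dual on $\GL_4$, and of Radziwi\l\l\ and Yang \cite{RY}, for Dirichlet twists on $\GL_4$. The former also comes from a reciprocity formula, which is proved by a balanced Vorono\"i summation. Here no Vorono\"i formula is used and no self-duality is assumed.

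Several of our devices are classical. The rotation onto the real axis is Hardy's, and a similar disappearance of the phase occurs in the first moment of Hardy's function in degree two. Applying the trace formula forwards and then backwards goes back to Kuznetsov and Motohashi. The count in Theorem \ref{thm:main}\,(ii) uses an uncertainty principle of the Donoho--Stark type \cite{DS}.

\subsection{Remarks}

One expects all the special values to be non-zero, so the exponent $1/4$ should be far from the truth. We obtain no positive proportion, and the subconvexity problem raised in \cite{Qi2} is not addressed. We work with odd forms in order to remove the continuous spectrum from the left side of \eqref{eq:moment}. In degree $d$ the phase $e(-c)$ becomes $e(-(d/2-1)c^{2/(d-2)})$, so the method stops at $d=4$.

\subsection*{Notation}

We write $e(x)=\exp(2\pi ix)$, $\sgn z=z/|z|$, and $(z)_l=\Gamma(z+l)/\Gamma(z)$. The number $\eta>0$ is small and fixed, and $\ve>0$ is small in terms of $\eta$. Implied constants may depend on $\phi,w,\eta,\ve$ and on orders of differentiation. A quantity is \emph{negligible} if it is $O(T^{-A})$ for any fixed $A$; asymptotic expansions are taken to a length depending on $A$ and $\eta$. Following \cite{KPY}, a function is \emph{$Q$-inert} if applying any $k$ of the operators $x_i\partial/\partial x_i$ to it gives $O(Q^k)$, and \emph{inert} means $1$-inert. We fix a smooth function $U$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In every sum over $m$ and $n$,
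\[
y=m^2n .
\]

\section{Preliminaries}

\subsection{Kuznetsov Formulae for $\SL_2(\BZ)$}

Let $B^+_\nu=J_\nu$ and $B^-_\nu=I_\nu$, so that
\begin{equation}\label{eq:series}
B^\pm_\nu(x)=\sum_{k=0}^\infty\frac{(\mp1)^k(x/2)^{2k+\nu}}{k!\,\Gamma(1+k+\nu)}.
\end{equation}
With $\varrho_+=\cosh$ and $\varrho_-=\sinh$, define, for $x>0$ and real $t$,
\begin{equation}\label{eq:kernel}
\cB^\pm(x,t)=\frac{\pi i}{2\sinh\pi t}\big(B^\pm_{2it}(x)-B^\pm_{-2it}(x)\big)=\int_{\BR}\cos(x\varrho_\pm(r))\cos(2tr)\,\nd r .
\end{equation}
One partial integration on $|r|\geqslant1$ gives the crude bound
\begin{equation}\label{eq:crude}
\cB^\pm(x,t)\ll(1+|t|)(1+1/x).
\end{equation}

Put $\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$, $\omega(t)=|\zeta(1+2it)|^{-2}$, $\epsilon_j^+=1$, $\epsilon_j^-=\epsilon_j$, and
\[
\cM_n^\pm(h)=\sum_j\epsilon_j^\pm\omega_j\lambda_j(n)h(t_j)+\frac1\pi\int_{\BR}\omega(t)\tau_{it}(n)h(t)\,\nd t .
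\]
Thus $\frac12(\cM_n^+-\cM_n^-)$ is a sum over the odd forms alone. We shall use the standard bounds
\begin{equation}\label{eq:weights}
\sum_{|t_j-t|\leqslant1}\omega_j\ll1+|t|,\qquad \omega(t)\ll\min\{t^2,\log^2(2+|t|)\},\qquad\lambda_j(n)\ll n^{1/3}.
\end{equation}
The next lemma is due to Kuznetsov \cite{Kuz}; see \cite[Theorems 2.2--2.5]{Mot}. Here $S(m,n;c)$ is the Kloosterman sum.

\begin{lem}\label{lem:Kuz}
{\rm(i)} Let $h$ be even, holomorphic and $O((1+|t|)^{-4})$ in $|\mathrm{Im}\,t|\leqslant1$. Then for $n\geqslant1$,
\begin{equation}\label{eq:forward}
\cM_n^\pm(h)=\frac{2\delta_{n,\pm1}}{\pi^2}\int_0^\infty h(t)\,t\tanh(\pi t)\,\nd t+\sum_c\frac{S(n,\pm1;c)}cH^\pm\Big(\frac{4\pi\sqrt n}c\Big),
\end{equation}
where
\begin{equation}\label{eq:H}
H^\pm(x)=\frac{2i}\pi\int_{\BR}B^\pm_{2it}(x)\frac{h(t)\,t\,\nd t}{\cosh\pi t}=\frac4{\pi^2}\int_0^\infty\cB^\pm(x,t)h(t)\,t\tanh(\pi t)\,\nd t .
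\end{equation}

{\rm(ii)} Let $f\in C_c^\infty(0,\infty)$ and $\widehat f^\pm(t)=\int_0^\infty\cB^\pm(x,t)f(x)\,\nd x/x$. Then
\begin{equation}\label{eq:backward}
\sum_c\frac{S(n,\pm1;c)}cf\Big(\frac{4\pi\sqrt n}c\Big)=\cM^\pm_n(\widehat f^\pm)+\frac{1\pm1}2\sum_{k,g}i^k\omega_g\lambda_g(n)\int_0^\infty J_{k-1}(x)f(x)\frac{\nd x}x .
\end{equation}
Here $g$ runs over the holomorphic Hecke cusp forms of level one and weight $k\geqslant12$, and the weights $\omega_g>0$ have sum $O(k)$ for each $k$.
\end{lem}

It is convenient to allow compactly supported weights in \eqref{eq:forward}.

\begin{lem}\label{lem:compact}
Let $h$ be even, with $h(t)=e^{i\psi(t)}g(t)$ for $t>0$. Suppose that $g$ is supported on $t\asymp T$ with $g^{(k)}\ll T^{-k/2}$, and that $\psi$ is real with $\psi'\ll\log T$ and $\psi^{(k)}\ll T^{1-k}$ for $k\geqslant2$. Given $A$, there is $B$ such that \eqref{eq:forward} holds for $n\leqslant T^3$ with error $O(T^{-A})$, the $c$-sum being restricted to $c\leqslant T^B$.
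\end{lem}

\begin{proof}
By partial integration, the Fourier transform $\widehat h(r)$ and its derivatives are $O(T^{-A'}|r|^{-2})$, for any $A'$, when $|r|\geqslant K\log T$ with $K$ a suitable constant. Let $h_0$ have Fourier transform $\widehat h(r)U(|r|/(K\log T))$. Then $h_0$ is even and entire, $h_0(t)\ll T^{O(1)}(1+|t|)^{-4}$ for $|\mathrm{Im}\,t|\leqslant1$, and $h-h_0\ll T^{-A'}(1+|t|)^{-4}$ on $\BR$.

Apply \eqref{eq:forward} to $h_0$. Moving the first integral in \eqref{eq:H} to $\mathrm{Im}\,t=-1/3$ gives $H_0^\pm(x)\ll T^{O(1)}x^{2/3}$ for $x\leqslant1$. By Weil's bound, the terms $c>T^B$ therefore contribute $O(T^{O(1)-B/7})$. In all the other terms we may replace $h_0$ by $h$, by \eqref{eq:crude} and \eqref{eq:weights}.
\end{proof}

\subsection{Maass Forms for $\SL_4(\BZ)$ and Rankin--Selberg $L$-functions}

For the following facts see \cite[Chapters 9, 12]{Gol} and \cite[Chapter 5]{IK}. Write $A(m,n)=A(1,m,n)$ for the Fourier coefficients of $\phi$, with $A(1,1)=1$, and $\mu_1,\dots,\mu_4$ for its Langlands parameters. The dual form has coefficients $\overline{A(m,n)}$ and parameters $\{-\mu_i\}=\{\overline\mu_i\}$. We have $\sum\mu_i=0$, and, by Jacquet--Shalika \cite{JS} and Rankin--Selberg theory,
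\begin{equation}\label{eq:JS}
|\mathrm{Re}\,\mu_i|<1/2,\qquad\sum_{m^2n\leqslant X}|A(m,n)|\ll X^{1+\ve}.
\end{equation}

If $f$ is a Maass or holomorphic Hecke cusp form of level one, then
\[
L(s,\phi\times f)=\sum_{m,n}A(m,n)\lambda_f(n)y^{-s}
\]
is entire and of polynomial growth in vertical strips. The same holds for the Eisenstein series, $\lambda_f=\tau_{it}$, for which the sum is $L(s+it,\phi)L(s-it,\phi)$. By \eqref{eq:weights} and \eqref{eq:JS}, these series converge absolutely for $\mathrm{Re}\,s\geqslant3/2$, uniformly in $f$. Let
\begin{gather*}
\gamma(s,\phi)=\pi^{-2s}\prod_{i=1}^4\Gamma\Big(\frac{s+\mu_i}2\Big),\\
\gamma(s,\phi\times u_j)=\gamma(s+\delta_j-it_j,\phi)\gamma(s+\delta_j+it_j,\phi),
\end{gather*}
where $\delta_j=0$ if $\phi$ and $u_j$ have the same parity and $\delta_j=1$ otherwise. The root number is a fourth power of $\pm1$, so
\begin{equation}\label{eq:FE}
\Lambda(s,\phi\times u_j)=\Lambda(1-s,\tphi\times u_j)=\overline{\Lambda(1-\overline s,\phi\times u_j)}.
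\end{equation}

\begin{lem}\label{lem:smooth}
Let $Q\geqslant1$. If $f$ is a Maass form or Eisenstein series with spectral parameter $\pm t$, put $R=Q^4(Q+|t|)^4$. If $f$ is holomorphic of weight $k$, put $t=0$ and $R=(Q+k)^8$. Suppose that $T^\eta R\ll Y\leqslant T^3$.

{\rm(i)} If $G$ is $Q$-inert and supported on $y\asymp Y$, then $\sum_{m,n}A(m,n)\lambda_f(n)y^{it}G(y)$ is negligible.

{\rm(ii)} For fixed real $r$, up to a negligible error,
\[
\sum_{m,n}A(m,n)\lambda_f(n)y^{-1/2+r+it}U(y/Y)=L(1/2-r-it,\phi\times f).
\]
\end{lem}

\begin{proof}
For fixed $\sigma\geqslant1$, the functional equation and Stirling's formula give
\begin{equation}\label{eq:left}
L(1/2-\sigma-it+iv,\phi\times f)\ll\big((1+|v|)(1+|v|+|t|)\big)^{4\sigma}
\end{equation}
in the first case, and the bound $(k+|v|)^{8\sigma}$ in the second. Apply Mellin inversion to $G$ or $U$, and move the contour to such a line with $\sigma$ large. The new integral is $O(T^{O(1)}(R/Y)^\sigma)$. In (i) no pole is crossed, and in (ii) only the pole of $\widetilde U$ at $0$, which has residue $1$.
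\end{proof}

\subsection{Approximate Functional Equation}

Let $a\in\{1/2,3/2\}$ be the value of $1/2+\delta_j$ for odd $u_j$. For such forms,
\[
Z_j=\theta_\phi(t_j)L(s_j,\phi\times u_j),\qquad\theta_\phi(t)=\sgn\big(\gamma(a,\phi)\gamma(a+2it,\phi)\big).
\]
Since $\sum\mu_i=0$, Stirling's formula gives, for $t>0$,
\begin{equation}\label{eq:theta}
\theta_\phi(t)=\kappa_\phi\Big(\frac t{\pi e}\Big)^{4it}\vartheta_\phi(t),\qquad\kappa_\phi=i^{2a-2}\sgn\gamma(a,\phi).
\end{equation}
Here $\vartheta_\phi$ is inert for $t\geqslant1$ and has an asymptotic expansion in powers of $1/t$ with leading term $1$. As $i^{2a-2}=\pm i$, we have
\begin{equation}\label{eq:kappa}
\kappa_{\tphi}=-\overline{\kappa}_\phi .
\end{equation}
We usually drop the subscript $\phi$.

\begin{lem}\label{lem:AFE}
For odd $u_j$,
\[
Z_j=2\,\mathrm{Re}\bigg\{\theta(t_j)\sum_{m,n}\frac{A(m,n)\lambda_j(n)}{y^{1/2+it_j}}V(y;t_j)\bigg\},
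\]
where, for $y\geqslant1$, $t\asymp T$ and any $A>0$,
\begin{equation}\label{eq:V}
(y\partial_y)^k(t\partial_t)^lV\ll(T^2/y)^A,\qquad(y\partial_y)^k(t\partial_t)^l(V-1)\ll(y/T^2)^A.
\end{equation}
\end{lem}

\begin{proof}
The entire function
\[
G(u)=\exp(u^2)\frac{\gamma(a,\phi)\gamma(a,\tphi)}{\gamma(a+u,\phi)\gamma(a-u,\tphi)}
\]
satisfies $G(0)=1$ and $G(-u)=\overline{G(\overline u)}$. By \eqref{eq:FE} and the residue theorem,
\[
\Lambda(s_j,\phi\times u_j)=2\,\mathrm{Re}\,\frac1{2\pi i}\int_{(2)}\Lambda(s_j+u,\phi\times u_j)G(u)\frac{\nd u}u .
\]
This is the stated identity, with
\[
V(y;t)=\frac1{2\pi i}\int_{(2)}\frac{\gamma(a,\tphi)}{\gamma(a-u,\tphi)}\frac{\gamma(a+2it+u,\phi)}{\gamma(a+2it,\phi)}\exp(u^2)y^{-u}\frac{\nd u}u .
\]
For bounded $\mathrm{Re}\,u$ and $|\mathrm{Im}\,u|\leqslant t$, the second quotient and its images under $(t\partial_t)^l$ are $\ll t^{2\mathrm{Re}\,u}\exp(O(|u|))$. The range $|\mathrm{Im}\,u|>t$ is exponentially small in $T$. Moving the contour to the right gives the first bound in \eqref{eq:V}. Moving its part $|\mathrm{Im}\,u|\leqslant t$ to the left crosses only the pole $u=0$ and gives the second.
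\end{proof}

\section{Analysis for the Bessel Integral}

From now on $w\in C_c^\infty(0,\infty)$ is fixed, $T$ is large, and
\begin{equation}\label{eq:W}
W(t)=w(t/T)(t/T)^{2i\tau},\qquad\tau\in\BR,\quad|\tau|\leqslant T^{1/2-\eta}.
\end{equation}
For $1\leqslant y\leqslant2T^{2+\ve}$, let $h_y$ be the even function with
\[
h_y(t)=\theta(t)y^{-it}V(y;t)W(t)\qquad(t>0).
\]
It satisfies the hypotheses of Lemma \ref{lem:compact}. We evaluate its transforms $H^\pm_y(x)$, defined by \eqref{eq:H}.

\subsection{Stationary Phase}

\begin{lem}\label{lem:SP}
There are polynomials $P_\nu$ of degree at most $2\nu$, depending only on $a$ and $\{\mu_i\}$, with
\[
P_0=1,\qquad P_1(s)=\tfrac i4s^2+\text{lower terms},
\]
for which the following holds. Let $\cP=\sum_{\nu<\nu_0}\xi^{-\nu}P_\nu(\xi\partial_\xi)$ with $\nu_0$ large. If $g$ is supported on $t\asymp T$ and $g^{(k)}\ll T^{-k(1/2+\eta)}$, then, uniformly for $\xi>0$,
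\[
\int_0^\infty\frac{\theta(t)(2\pi^2/\xi)^{2it}}{\Gamma(1+2it)\cosh\pi t}\,g(t)\,t\,\nd t=\kappa\,\xi e^{-2i\xi}\,\cP[g](\xi)+O(T^{-A}).
\]
\end{lem}

\begin{proof}
By Stirling's formula,
\begin{equation}\label{eq:Stirling}
\frac1{\Gamma(1+2it)\cosh\pi t}\sim\frac{e^{-\pi i/4}}{\sqrt{\pi t}}\Big(\frac{2t}e\Big)^{-2it}\Big(1+\frac{c_1}t+\cdots\Big).
\end{equation}
In view of \eqref{eq:theta}, the integral is therefore
\[
\kappa e^{-\pi i/4}\int_0^\infty\Big(\frac t{e\xi}\Big)^{2it}\sqrt{\frac t\pi}\,\vartheta_1(t)g(t)\,\nd t+O(T^{-A}),
\]
where $\vartheta_1$ is a polynomial in $1/t$ with constant term $1$. The phase has derivative $2\log(t/\xi)$, so partial integration shows that the integral is negligible unless $\xi\asymp T$.

For $\xi\asymp T$ put $t=\xi v$. The phase $2\xi(v\log v-v)$ is stationary only at $v=1$, with value $-2\xi$ and second derivative $2\xi$. Apply \cite[Theorem 7.7.5]{Hor}. Its $\nu$-th term is $\xi^{-\nu}$ times a differential operator of order $2\nu$ applied to the amplitude at $v=1$, and for $\nu=1$ the top-order part is $\frac i4\partial_v^2$. Each $v$-derivative of the amplitude costs $T^{1/2-\eta}$, so the remainder after $\nu_0$ terms is $O(T^{2-2\eta\nu_0})$. Collecting powers of $\xi$ completes the proof.
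\end{proof}

\subsection{Evaluation of $H_y^\pm(x)$}

\begin{lem}\label{lem:Bessel}
Let $x=4\pi^2\sqrt y/\xi$ with $\xi\geqslant1$. Then
\[
H_y^\pm(x)=\frac{2i\kappa}\pi\,\xi e^{-2i\xi}F^\pm(y,\xi)+O(T^{-A}),
\]
where, with $l_0$ large,
\begin{equation}\label{eq:F}
F^\pm(y,\xi)=\sum_{l<l_0}\frac{(\mp1)^l}{l!}\Big(\frac{4\pi^4y}{\xi^2}\Big)^l\,\cP\bigg[t\mapsto\frac{V(y;t)W(t)}{(1+2it)_l}\bigg](\xi).
\end{equation}
The function $\xi^{-2i\tau}F^\pm(y,\xi)$ is supported on $\xi\asymp T$ and inert in $(y,\xi)$.
\end{lem}

\begin{proof}
Suppose first that $x>T^{1/4}$. Then $\xi\ll T^{3/4+\ve}$, so $F^\pm=0$. By \eqref{eq:kernel},
\[
H_y^\pm(x)=\frac4{\pi^2}\int_{\BR}K(r)\cos(x\varrho_\pm(r))\,\nd r,\qquad K(r)=\int_0^\infty h_y(t)\,t\tanh(\pi t)\cos(2tr)\,\nd t .
\]
The phase of $h_y$ has derivative $\log(t^4/\pi^4y)$. Hence $K(r)\ll T^{-A}(1+|r|)^{-2}$ unless $e^{|r|}\asymp T^2/\sqrt y$. In the latter range $K^{(k)}\ll T^{2+k}$, while every derivative of $x\varrho_\pm(r)$ has size $xe^{|r|}\gg T^{5/4-\ve}$. So $H_y^\pm(x)$ is negligible by partial integration.

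Now let $x\leqslant T^{1/4}$. Insert \eqref{eq:series} into
\[
H^\pm_y(x)=\frac{2i}\pi\int_0^\infty\big(B^\pm_{2it}(x)-B^\pm_{-2it}(x)\big)\frac{h_y(t)\,t\,\nd t}{\cosh\pi t}.
\]
The series may be truncated, since $x^2/t\ll T^{-1/2}$. By \eqref{eq:theta} and \eqref{eq:Stirling}, the terms coming from $B^\pm_{-2it}$ have a phase with derivative $\log(16t^6/\pi^4yx^2)\geqslant\log T$, and are negligible. In the terms coming from $B^\pm_{2it}$ we have
\[
(x/2)^{2it}y^{-it}=(2\pi^2/\xi)^{2it},
\]
and Lemma \ref{lem:SP} gives \eqref{eq:F}. The last assertion follows from \eqref{eq:V}, $\deg P_\nu\leqslant2\nu$, $\tau^2\leqslant T$ and $y/\xi^2\ll T^\ve$.
\end{proof}

\section{The Summation Formula}

For $W$ as in \eqref{eq:W}, Lemma \ref{lem:AFE} gives
\begin{equation}\label{eq:S=D+D}
S(W):=\sum_{u_j\text{ odd}}\omega_jZ_jW(t_j)=D(W)+\overline{D(\overline W)},
\end{equation}
where
\[
D(W)=\sum_{m,n}\frac{A(m,n)}{\sqrt y}\sum_{u_j\text{ odd}}\omega_j\lambda_j(n)\,\theta(t_j)y^{-it_j}V(y;t_j)W(t_j).
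\]
Besides $a_0(t)=a_0(t;\phi)$ in \eqref{eq:a0}, we need
\begin{align}
a_1(t)=a_1(t;\phi)&=\frac{\kappa\,(2\pi^2)^{2+2it}}{\sinh(\pi t)\Gamma(2+2it)}\sum_{\substack{u_j\text{ even}\\ t_j=|t|}}\omega_jL(-1/2-it,\phi\times u_j),\label{eq:a1}\\
E(t)&=\frac2\pi\,\frac{\kappa\,(2\pi^2)^{2+2it}}{\sinh(\pi t)\Gamma(2+2it)}\,\frac{L(-1/2,\phi)L(-1/2-2it,\phi)}{\zeta(1+2it)\zeta(1-2it)}.\label{eq:E}
\end{align}
All three have polynomial growth on the real line. Put $W_l=\cP[t\mapsto W(t)/(1+2it)_l]$ and
\[
I_0(t)=\int_0^\infty W_0(\xi)\xi^{-2it}\,\nd\xi,\qquad I_1(t)=\int_0^\infty\big(W_0(\xi)+(1+2it)W_1(\xi)\big)\xi^{-2-2it}\,\nd\xi .
\]
Since $T^l\xi^{-2i\tau}W_l(\xi)$ is inert,
\begin{equation}\label{eq:Mellin bound}
\int_0^\infty W_l(\xi)\xi^{-2r-2it}\,\nd\xi\ll T^{1-2r-l}(1+|t-\tau|)^{-A}.
\end{equation}

\begin{prop}\label{prop:sum}
For $|\tau|\leqslant T^{1/2-\eta}$,
\[
D(W)=\sum_{t\in\cT}a_0(t)I_0(t)+\sum_{t\in\cT}a_1(t)I_1(t)+\int_{\BR}E(t)I_1(t)\,\nd t+O\big(T^{-3}(1+|\tau|)^{13/2}\big).
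\]
The last three terms together are $O(T^{-1}(1+|\tau|)^{7/2})$.
\end{prop}

The proof occupies the rest of this section. Negligible errors will be omitted.

\subsection{Two Applications of the Kuznetsov Formula}

By \eqref{eq:V} we may insert the factor $U(y/T^{2+\ve})$ into $D(W)$. The inner sum is $\frac12(\cM_n^+(h_y)-\cM_n^-(h_y))$, to which we apply Lemma \ref{lem:compact}. The diagonal term is negligible, because the phase of $h_y$ has derivative $\log(t^4/\pi^4y)\geqslant\log T$.

In the Kloosterman terms $x=4\pi\sqrt n/c$. In the notation of Lemma \ref{lem:Bessel} this means that
\begin{equation}\label{eq:resonance}
\xi=\pi mc,\qquad\text{so that}\qquad e^{-2i\xi}=1 .
\end{equation}
Consequently
\[
\sum_{u_j\text{ odd}}\omega_j\lambda_j(n)h_y(t_j)=\frac{i\kappa}\pi\sum_\pm\pm\sum_c\frac{S(n,\pm1;c)}c\,\pi mc\,F^\pm(y,\pi mc).
\]
We now apply \eqref{eq:backward} to $f(x)=\xi F^\pm(y,\xi)$, where $\xi=4\pi^2\sqrt y/x$. This does not undo the first step, since the factor $e^{-2i\xi}$ has been removed. With
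\begin{align*}
\Phi^\pm(y,t)&=\int_0^\infty\cB^\pm(4\pi^2\sqrt y/\xi,t)F^\pm(y,\xi)\,\nd\xi,\\
\Phi_k(y)&=\int_0^\infty J_{k-1}(4\pi^2\sqrt y/\xi)F^+(y,\xi)\,\nd\xi,
\end{align*}
we obtain
\begin{multline}\label{eq:dual}
D(W)=\frac{i\kappa}\pi\sum_{m,n}\frac{A(m,n)}{\sqrt y}U\Big(\frac y{T^{2+\ve}}\Big)\bigg\{\sum_j\omega_j\lambda_j(n)(\Phi^+-\epsilon_j\Phi^-)(y,t_j)\\
+\frac1\pi\int_{\BR}\omega(t)\tau_{it}(n)(\Phi^+-\Phi^-)(y,t)\,\nd t+\sum_{k,g}i^k\omega_g\lambda_g(n)\Phi_k(y)\bigg\}.
\end{multline}
The weights depend on $m$ and $n$ only through $y$, and the arguments of all the Bessel functions satisfy $T^{-2}\ll x^2\ll T^\ve$.

\subsection{Truncation of the Dual Sum}

We claim that \eqref{eq:dual} may be restricted to
\begin{equation}\label{eq:range}
t_j,\ |t|\leqslant T^{1/2-\eta/2},\qquad k\leqslant T^\ve,
\end{equation}
and that $U(y/T^{2+\ve})$ may then be replaced by $U(y/Y)$, where $Y=T^{2-\eta}$.

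Let $|t|\geqslant T^\ve$, so that $x^2\ll|t|$. By \eqref{eq:series}, $\cB^\pm(x,t)$ is a sum of $x^{2it}$ and $x^{-2it}$, each multiplied by an inert function of $x$. Partial integration in $\xi$ gives
\[
\Phi^\pm(y,t)\ll T\big(1+\big||t|-|\tau|\big|\big)^{-A},
\]
which justifies the first restriction in \eqref{eq:range}. The second follows from $|J_{k-1}(x)|\leqslant(x/2)^{k-1}/(k-1)!$.

Split $U(y/T^{2+\ve})-U(y/Y)$ into smooth dyadic pieces, and consider one spectral component at a time. If $T^\ve\leqslant|t|\leqslant T^{1/2-\eta/2}$, then $\Phi^\pm(y,t)/T$ is a sum of $y^{it}$ and $y^{-it}$, each multiplied by an inert function of $y$. As $T^\eta t^4\leqslant Y$, every piece is negligible by Lemma \ref{lem:smooth}\,(i) with $Q=1$.

If $|t|\leqslant T^\ve$, then \eqref{eq:crude} and Bessel's equation
\[
(x\partial_x)^2\cB^\pm=(\mp x^2-4t^2)\cB^\pm
\]
show that $y^{-it}\Phi^\pm(y,t)$ is a fixed power of $T$ times a $T^\ve$-inert function. The same is true of $\Phi_k(y)$ for $k\leqslant T^\ve$. In these cases we use Lemma \ref{lem:smooth}\,(i) with $Q=T^\ve$. This proves the claim.

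\subsection{Proof of Proposition \ref{prop:sum}}

Now $y\leqslant2T^{2-\eta}$. By \eqref{eq:V} we may replace $V$ by $1$ in \eqref{eq:F}. Also $x^2\ll T^{-\eta}$, so the power series \eqref{eq:series} may be truncated after a bounded number of terms. Thus, for some fixed $r_0$,
\[
\Phi^\pm(y,t_j)=\sum_{t\in\{t_j,-t_j\}}\frac{\pi i}{2\sinh\pi t}\sum_{r<r_0}(\mp1)^r(4\pi^4y)^{r+it}X_r(t),
\]
where
\[
X_r(t)=\sum_{k+l=r}\frac1{k!\,l!\,\Gamma(1+k+2it)}\int_0^\infty W_l(\xi)\xi^{-2r-2it}\,\nd\xi .
\]
The same expansion applies to the continuous spectrum, where the pole of $1/\sinh\pi t$ is absorbed by $\omega(t)\ll t^2$.

The sum over $m,n$ is evaluated by Lemma \ref{lem:smooth}\,(ii). The form $u_j$ then contributes to \eqref{eq:dual}
\begin{equation}\label{eq:term}
\kappa\,\omega_j\sum_{r<r_0}\frac{\epsilon_j-(-1)^r}2\sum_{t\in\{t_j,-t_j\}}\frac{(2\pi^2)^{2r+2it}}{\sinh\pi t}L(1/2-r-it,\phi\times u_j)X_r(t),
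\end{equation}
and the Eisenstein series behave like even forms. By \eqref{eq:Mellin bound}, the restriction \eqref{eq:range} on $t_j$ and $t$ may be removed again. Only odd forms occur for $r=0$, and they give $\sum a_0(t)I_0(t)$. Only even forms and Eisenstein series occur for $r=1$, and they give the next two terms of the proposition.

For $r\geqslant1$ and $|t|\geqslant1$, Stirling's formula, \eqref{eq:left} and \eqref{eq:Mellin bound} give
\[
\frac{L(1/2-r-it,\phi\times f)X_r(t)}{\sinh\pi t}\ll|t|^{3r-1/2}\,T^{1-2r}(1+|t-\tau|)^{-A}.
\]
By \eqref{eq:weights}, the terms with a given $r\geqslant1$ total $O(T^{1-2r}(1+|\tau|)^{3r+1/2})$. This bound decreases with $r$, and the cases $r=1,2$ are the two estimates in the proposition.

Finally, since $x^2\ll T^{-\eta}$, all but boundedly many weights $k$ are negligible. For the others we expand $J_{k-1}$ and apply Lemma \ref{lem:smooth}\,(ii) in the same way. Each resulting term is a fixed $L$-value times $O(T^{2-k})$, and $k\geqslant12$. This completes the proof. \qed

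\section{Non-vanishing: Proof of Theorems \ref{thm:main} and \ref{thm:moment}}

\subsection{Sketch}\label{sec:sketch}

Ignoring constants, the variable $m$ and complex conjugates, we have shown that
\begin{align*}
\sum_{u_j\text{ odd}}\omega_jZ_jw(t_j/T)&\approx\sum_{n\ll T^2}\frac{A(1,n)}{\sqrt n}\sum_c\big(S(n,1;c)-S(n,-1;c)\big)w(\pi c/T)\\
&\approx T\sum_{u_j\text{ odd}}L(1/2\pm it_j,\phi\times u_j)T^{\pm2it_j}\\
&\qquad+T^{-1}\sum_{u_j\text{ even}}L(-1/2\pm it_j,\phi\times u_j)T^{\pm2it_j}+\cdots,
\end{align*}
with rapidly decaying weights in the last two sums. If all the special values vanished, the left side would vanish, and then so would the terms of order $T^{-1}$. But the functional equation relates these to values on the line $\mathrm{Re}\,s=3/2$, whose mean is $1$.

If the non-zero special values were merely sparse, then the measure $\sum\omega_jZ_j\delta_{\log t_j}$ and its Fourier transform would both be sparse, at all frequencies up to about $\sqrt T$. The uncertainty principle forbids this.

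\subsection{Asymptotic Expansion}

Take $\tau=0$ and, without loss of generality, $w$ real. Write $S_\phi(T)=S(W)=2\,\mathrm{Re}\,D(W)$, and abbreviate
\[
M_\nu(t)=\tw(1-\nu-2it)\,T^{1-\nu-2it}.
\]
The Mellin transform of $\xi^{-\nu}P_\nu(\xi\partial_\xi)W$ at $s$ is $P_\nu(\nu-s)\widetilde W(s-\nu)$. Hence, with errors $O(T^{-3}(1+|t|)^{-A})$,
\[
I_0(t)=\sum_{\nu=0}^3p_\nu(t)M_\nu(t),\qquad I_1(t)=M_2(t)+q(t)M_3(t),
\]
where $p_\nu(t)=P_\nu(\nu-1+2it)$ and $q(t)=P_1(2+2it)+(1+2it)/2i$.

For any function $f$ put $f^*(t)=\overline{f(-\overline t)}$. The polynomials $p_1$ and $q$ have leading term $-it^2$, so for $|t|\geqslant1$,
\begin{equation}\label{eq:separate}
p_1(t)-p_1^*(t)=-2it^2+O(|t|),\qquad q(t)-q^*(t)=-2it^2+O(|t|).
\end{equation}
As $M_\nu^*=M_\nu$, Proposition \ref{prop:sum} becomes
\begin{equation}\label{eq:expansion}
S_\phi(T)=\sum_{\nu=0}^3\sum_{t\in\cT}(c_\nu+c_\nu^*)(t)M_\nu(t)+\sum_{\nu=2}^3\int_{\BR}E_\nu(t)M_\nu(t)\,\nd t+O(T^{-3}),
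\end{equation}
with $E_2=E+E^*$, $E_3=qE+q^*E^*$, and
\begin{equation}\label{eq:c}
c_0=a_0,\qquad c_1=p_1a_0,\qquad c_2=p_2a_0+a_1,\qquad c_3=p_3a_0+qa_1 .
\end{equation}
By \eqref{eq:a0} and \eqref{eq:kappa}, $a_0^*(t;\phi)=a_0(t;\tphi)$. So $c_0+c_0^*=b$, and \eqref{eq:moment} follows.

The integrals in \eqref{eq:expansion} cannot cancel any of the discrete terms.

\begin{lem}\label{lem:unique}
Consider the expansion \eqref{eq:expansion} of $S_\phi$, or the sum of the expansions of $S_\phi$ and $S_{\tphi}$. Suppose that for every real $w$ its left side vanishes for all large $T$. Then the coefficient of $M_\nu(t)$ in the discrete sum vanishes for every $\nu\leqslant3$ and $t\in\cT$.
\end{lem}

\begin{proof}
Multiply by $T^{-s-1}$, with $\mathrm{Re}\,s>1$, and integrate over $T\geqslant1$. The left side gives an entire function, and the error term a function holomorphic for $\mathrm{Re}\,s>-3$. The discrete sum gives a meromorphic function with at most simple poles at the distinct points $s=1-\nu-2it$. The residue at such a point is the coefficient in question times $\tw(s)$, and we may choose $w$ with $\tw(s)\neq0$. It therefore suffices to show that the integrals continue meromorphically with no poles on the lines $\mathrm{Re}\,s=1,0,-1,-2$.

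By \eqref{eq:E}, the functions $E_\nu$ are meromorphic. They have no poles on the lines $\mathrm{Im}\,t=0$ and $\mathrm{Im}\,t=-1/2$, because $\zeta$ has no zeros of real part $0$, $1$ or $2$, and the pole of $1/\sinh\pi t$ at $0$ is cancelled. Put $G_\nu(t)=E_\nu(t)\tw(1-\nu-2it)$. The $\nu$-th integral becomes the Cauchy integral
\[
\int_{\BR}\frac{G_\nu(t)\,\nd t}{s-1+\nu+2it},
\]
which is holomorphic for $\mathrm{Re}\,s>1-\nu$. By a local deformation of the contour, it continues holomorphically across $\mathrm{Re}\,s=1-\nu$. To the left of this line, the continuation is the same integral plus $\pi G_\nu(i(s-1+\nu)/2)$. The only case left is $\nu=2$ and $\mathrm{Re}\,s=-2$, where the argument of $G_2$ lies on $\mathrm{Im}\,t=-1/2$.
\end{proof}

\subsection{A Mean Value on the Line $\mathrm{Re}\,s=3/2$}

\begin{lem}\label{lem:3/2}
As $T\to\infty$,
\[
\sum_{u_j\,\mathrm{even}}\omega_jL(3/2+it_j,\phi\times u_j)w(t_j/T)=\big(\pi^{-2}\tw(2)+o(1)\big)T^2 .
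\]
\end{lem}

\begin{proof}
By \eqref{eq:weights}, \eqref{eq:JS} and dominated convergence, it is enough to treat each term of the Dirichlet series separately. Fix $m,n$, and apply Lemma \ref{lem:compact} to $\frac12(\cM_n^++\cM_n^-)(h)$, where $h(t)=y^{-it}w(t/T)$ for $t>0$.

The continuous spectrum is $O(T\log^2T)$. In the Kloosterman terms $x\leqslant4\pi\sqrt n$ is bounded. By \eqref{eq:series} and \eqref{eq:Stirling}, the phases in $H^\pm(x)$ have derivatives $\pm2\log(4t/x)-\log y$, of size $\gg\log T$, so these terms are negligible. The diagonal term is absent for $n>1$ and negligible for $m>1$. For $m=n=1$ it gives the main term.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moment}}

It remains to prove that $b\not\equiv0$. Suppose that $b\equiv0$. For $t>0$, let $z_\phi(t)$ be the sum of $\omega_jZ_j(\phi)$ over the odd $u_j$ with $t_j=t$. This is a real number. By \eqref{eq:a0} and \eqref{eq:theta}, the equation $b(-t)=0$ reads
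\begin{equation}\label{eq:z}
z_\phi(t)/\vartheta_\phi(t)+z_{\tphi}(t)/\vartheta_{\tphi}(t)=0 .
\end{equation}
We distinguish two cases according to the number $\sum\mu_i^3$, which is purely imaginary since $\{\overline\mu_i\}=\{-\mu_i\}$.

If $\sum\mu_i^3=0$, then $\prod(X-\mu_i)$ is an even polynomial, so $\phi$ and $\tphi$ have the same gamma factors and the same polynomials $P_\nu$. Then \eqref{eq:z} gives $z_\phi+z_{\tphi}=0$. In this case put $\rho=1$.

If $\sum\mu_i^3\neq0$, then Taylor's and Stirling's formulae give
\[
\frac{\gamma(a+2it,\phi)}{\gamma(a+2it,\tphi)}=\exp\Big(\frac{\sum\mu_i^3}{24t^2}+O(t^{-3})\Big).
\]
So $\vartheta_\phi(t)/\vartheta_{\tphi}(t)$ is not real for large $t$, and \eqref{eq:z} forces $z_\phi(t)=0$ for large $t$. In this case put $\rho=0$.

In either case, for every $w$, we have $S_\phi(T)+\rho S_{\tphi}(T)=0$ for all large $T$. Let $\alpha_r(t)=a_r(t;\phi)+\rho\,a_r(t;\tphi)$. By \eqref{eq:c} and Lemma \ref{lem:unique} with $\nu=0,1$,
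\[
\alpha_0+\alpha_0^*=0,\qquad p_1\alpha_0+p_1^*\alpha_0^*=0 .
\]
By \eqref{eq:separate}, $\alpha_0(t)=\alpha_0^*(t)=0$ for large $|t|$. For such $t$, the cases $\nu=2,3$ now give
\[
\alpha_1+\alpha_1^*=0,\qquad q\alpha_1+q^*\alpha_1^*=0 .
\]
By \eqref{eq:separate} again, $\alpha_1(t)=0$ for large $|t|$.

Let $\delta$ be the value of $\delta_j$ for even $u_j$. For such a form with $t_j=t$, the functional equation \eqref{eq:FE} gives
\[
L(-\tfrac12-it,\phi\times u_j)=\frac{\gamma(\frac32+\delta,\tphi)\,\gamma(\frac32+\delta+2it,\tphi)}{\gamma(-\frac12+\delta,\phi)\,\gamma(-\frac12+\delta-2it,\phi)}\,L(\tfrac32+it,\tphi\times u_j).
\]
Since $|\mathrm{Re}\,\mu_i|<1/2$, none of the gamma factors is at a pole. So the quotient is finite and non-zero. It depends on $j$ only through $t$, and if $\rho=1$ it is the same for $\phi$ and $\tphi$. Hence the vanishing of $\alpha_1$ means, by \eqref{eq:a1}, that
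\[
\sum_{\substack{u_j\text{ even}\\ t_j=t}}\omega_j\big(L(3/2+it_j,\tphi\times u_j)+\rho L(3/2+it_j,\phi\times u_j)\big)=0
\]
for all large $t$. Sum this against $w(t/T)$, with $\tw(2)\neq0$. By Lemma \ref{lem:3/2}, the result is asymptotic to $(1+\rho)\pi^{-2}\tw(2)T^2$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}\,(i)}

Choose $t_0\in\cT$ with $b(t_0)\neq0$. Fix $w\geqslant0$, supported in a subinterval of $(1/2,1)$ so short that $\tw(1-2it_0)\neq0$. By Theorem \ref{thm:moment},
\[
S_\phi(T)=Tg(\log T)+O(1),\qquad g(v)=\sum_{t\in\cT}b(t)\tw(1-2it)e^{-2itv}.
\]
The function $g$ is real, uniformly almost periodic and not identically zero. Its mean is zero, because $0\notin\cT$. So it takes both signs, and there are $c_*,\ell>0$ such that every interval of length $\ell$ contains points with $g>c_*$ and points with $g<-c_*$. Since $\omega_jw(t_j/T)\geqslant0$, assertion (i) follows. \qed

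\subsection{Proof of Theorem \ref{thm:main}\,(ii)}

Keep the same $w$. As $N$ is non-decreasing, it suffices to consider those large $T$ for which $g(\log T)>c_*$. Put $N=N(T)$, and for real $\tau$ let
\[
\Sigma(\tau)=\sum_{u_j\text{ odd}}\omega_jZ_jw(t_j/T)(t_j/T)^{2i\tau}.
\]
This exponential sum has at most $N$ non-zero terms, is bounded by a power of $T$, and satisfies $\Sigma(0)\gg T$.

Let $\Omega$ be the $T^\eta$-neighbourhood of the points $\pm t_j$, where $u_j$ runs over the forms counted by $N$. Then $\Omega$ is symmetric, of measure at most $4NT^\eta$. Every $t\in\cT$ with $|t|\leqslant T$ and $a_0(t)\neq0$ is one of these points. So \eqref{eq:S=D+D}, \eqref{eq:Mellin bound} and Proposition \ref{prop:sum} give
\begin{equation}\label{eq:small}
\Sigma(\tau)\ll T^{-1}(1+|\tau|)^{7/2}\ll T^{3/4}\qquad\big(|\tau|\leqslant T^{1/2-\eta},\ \tau\notin\Omega\big).
\end{equation}

Fix a Schwartz function $\psi$ with $\psi(0)=1$ and Fourier transform supported in $[-1,1]$. Put $K=T^{1/2-2\eta}$ and $\Psi(\tau)=\Sigma(\tau)\psi(\tau/K)$. The Fourier transform of $\Psi$ is supported on a set of measure at most $2N/K$, whence
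\[
\|\Psi\|_\infty\leqslant\|\widehat\Psi\|_1\leqslant\frac{2N}K\|\widehat\Psi\|_\infty\leqslant\frac{2N}K\|\Psi\|_1 .
\]
On the other hand, \eqref{eq:small} and the rapid decay of $\psi$ give
\[
\|\Psi\|_1\leqslant4NT^\eta\|\Psi\|_\infty+O(KT^{3/4}).
\]
If $16N^2T^\eta>K$, then $N\gg T^{1/4-3\eta/2}$. Otherwise the two inequalities combine to give
\[
T\ll|\Psi(0)|\leqslant\|\Psi\|_\infty\ll NT^{3/4},
\]
so that $N\gg T^{1/4}$. As $\eta$ is arbitrarily small, this proves (ii). \qed

\begin{thebibliography}{Luo2}

\bibitem[BLM]{BLM} V.~Blomer, X.~Li, and S.~D. Miller.
A spectral reciprocity formula and non-vanishing for $L$-functions on $\GL(4)\times\GL(2)$.
{\em J. Number Theory}, 205:1--43, 2019.

\bibitem[CL]{CL} V.~Chandee and X.~Li.
The second moment of $GL(4)\times GL(2)$ $L$-functions at special points.
{\em Adv. Math.}, 365:107060, 2020.

\bibitem[DI]{DI} J.-M. Deshouillers and H.~Iwaniec.
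The nonvanishing of Rankin--Selberg zeta-functions at special points.
{\em Contemp. Math.}, 53:51--95, 1986.

\bibitem[DS]{DS} D.~L. Donoho and P.~B. Stark.
Uncertainty principles and signal recovery.
{\em SIAM J. Appl. Math.}, 49(3):906--931, 1989.

\bibitem[Gol]{Gol} D.~Goldfeld.
{\em Automorphic Forms and $L$-Functions for the Group $\GL(n,\BR)$}.
Cambridge University Press, 2006.

\bibitem[H\"or]{Hor} L.~H\"ormander.
{\em The Analysis of Linear Partial Differential Operators I}.
Springer, 2nd edition, 1990.

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski.
{\em Analytic Number Theory}.
American Mathematical Society, 2004.

\bibitem[JS]{JS} H.~Jacquet and J.~A. Shalika.
On Euler products and the classification of automorphic representations I.
{\em Amer. J. Math.}, 103(3):499--558, 1981.

\bibitem[KPY]{KPY} E.~M. Kiral, I.~Petrow, and M.~P. Young.
Oscillatory integrals with uniformity in parameters.
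{\em J. Th\'eor. Nombres Bordeaux}, 31(1):145--159, 2019.

\bibitem[KS]{KS} H.~H. Kim and F.~Shahidi.
Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$.
{\em Ann. of Math. (2)}, 155(3):837--893, 2002.

\bibitem[Kuz]{Kuz} N.~V. Kuznetsov.
Petersson's conjecture for cusp forms of weight zero and Linnik's conjecture. Sums of Kloosterman sums.
{\em Math. USSR Sbornik}, 39:299--342, 1981.

\bibitem[Li]{Li} L.~Li.
The second moment of Rankin--Selberg $L$-functions at special points.
arXiv:2612.44767.

\bibitem[LS]{LS} W.~Luo and P.~Sarnak.
Quantum ergodicity of eigenfunctions on $\mathrm{PSL}_2(\BZ)\backslash\mathbb{H}^2$.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 81:207--237, 1995.

\bibitem[Luo1]{Luo1} W.~Luo.
On the nonvanishing of Rankin--Selberg $L$-functions.
{\em Duke Math. J.}, 69(2):411--425, 1993.

\bibitem[Luo2]{Luo2} W.~Luo.
Nonvanishing of $L$-values and the Weyl law.
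{\em Ann. of Math. (2)}, 154(2):477--502, 2001.

\bibitem[Mot]{Mot} Y.~Motohashi.
{\em Spectral Theory of the Riemann Zeta-Function}.
Cambridge University Press, 1997.

\bibitem[PS]{PS} R.~S. Phillips and P.~Sarnak.
On cusp forms for co-finite subgroups of $\mathrm{PSL}(2,\BR)$.
{\em Invent. Math.}, 80(2):339--364, 1985.

\bibitem[Qi1]{Qi1} Z.~Qi.
On the effective non-vanishing of Rankin--Selberg $L$-functions at special points.
arXiv:2506.08546.

\bibitem[Qi2]{Qi2} Z.~Qi.
The second moment of $\GL_3\times\GL_2$ $L$-functions at special points.
arXiv:2510.11191.

\bibitem[Ram]{Ram} D.~Ramakrishnan.
Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$.
{\em Ann. of Math. (2)}, 152(1):45--111, 2000.

\bibitem[RY]{RY} M.~Radziwi\l\l\ and L.~Yang.
Non-vanishing of twists of $\GL_4(\mathbb{A}_{\mathbb{Q}})$ $L$-functions.
arXiv:2304.09171.

\bibitem[You]{You} M.~P. Young.
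The second moment of $GL(3)\times GL(2)$ $L$-functions at special points.
{\em Math. Ann.}, 356(3):1005--1028, 2013.

\end{thebibliography}
\end{document}
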